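\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Cor}{\mathfrak{Cor}}
\newcommand{\Sl}{\mathfrak{S}}
\newcommand{\Aug}{\mathfrak{A}}
\newcommand{\Res}{\mathfrak{R}}
\newcommand{\Ho}{\mathfrak{H}}
\newcommand{\KK}{\mathbf{KK}}
\newcommand{\Ot}{\mathcal{O}_{2}}
\newcommand{\Sob}{\textnormal{Sob}}
\newcommand{\Dom}{\mathfrak{Dom}\,}
\newcommand{\id}{\textnormal{id}}
\newcommand{\ev}{\textnormal{ev}}
\newcommand{\ad}{\textnormal{ad}}
\newcommand{\ho}{\textnormal{ho}}
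\newcommand{\tildeotimes}{\tilde{\otimes}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title[Localization of the category of correspondences]{The localization of the category of spectral triples and correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mesland constructed a category of $C^{k}$-spectral triples and showed that the bounded transform is a functor from it to $KK$. For unital separable algebras and every $1\leq k\leq\infty$, we lift this functor to the homotopy category of the slice of the stable $\infty$-category $\KK$ over $\C$, and we prove that the lift is a localization. It follows that correspondences carry a secondary invariant in odd $K$-homology, and that every relation between the $K$-homology classes of two given spectral triples comes from exact factorizations of both over a common base.
\end{abstract}

\maketitle
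\tableofcontents

\section*{Introduction}

A spectral triple $(A,H,D)$ determines a class $[D]\in K^{0}(A)$, and Kasparov's groups $KK(A,B)$ act on such classes. In \cite{Mes}, Mesland lifted this action to the triples themselves. His category $\Cor_{k}$ has the $C^{k}$-spectral triples as objects. A morphism, or \emph{correspondence}, from $(A,H,D)$ to $(B,H',D')$ is an unbounded $(A,B)$-cycle with connection $(E,S,\nabla)$, of class $C^{k}$, such that
\begin{equation}\tag{$*$}\label{factor}
(H,D)\cong(E\tildeotimes_{B}H',\,S\otimes1+1\otimes_{\nabla}D').
\end{equation}
His main theorem says that correspondences can be composed and that the bounded transform is a functor $\mathfrak{b}:\Cor_{k}\to KK$.

That theorem does not say how much of $KK$-theory the category sees, or whether it sees more. Equation \eqref{factor} is rigid. For instance, the zero operators on $\C$ and on the graded space $\C^{2|1}$ have the same index, but there is no correspondence from the first to the second, for dimension reasons.

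Later work has gone in three directions. The hypotheses needed to form the operator in \eqref{factor} were weakened in \cite{KL,BMS,LM}. The individual $KK$-groups were recovered from unbounded cycles by imposing homotopy \cite{Kaad,DM} or bordism \cite{DGM}. Closest to our subject, Mesland and Rennie \cite{MR} showed that two composable $KK$-classes have representatives whose product is given by \eqref{factor}. They work with one derivative and a wider notion of correspondence, and both $D'$ and $D$ are outputs of their construction. None of these results compares two spectral triples that are given in advance.

Here we determine what $\Cor_{k}$ becomes when one inverts the class $W$ of correspondences with invertible bounded transform. No homotopy relation is imposed on objects or morphisms. Let $\KK$ be the stable $\infty$-category underlying Kasparov's category \cite{LN}, and let $\ho(\KK_{/\C})$ be the homotopy category of its slice over $\C$. An object is an algebra with a $K$-homology cycle. A morphism is a $KK$-cycle together with a homotopy that makes the triangle over $\C$ commute, the pair being taken up to homotopy.

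\begin{thm}[\ref{main}]
For $1\leq k\leq\infty$, the bounded transform lifts to a functor $\Phi:\Cor_{k}\to\ho(\KK_{/\C})$, and $\Phi$ induces an equivalence of categories
\[\Cor_{k}[W^{-1}]\xrightarrow{\ \sim\ }\ho(\KK_{/\C}).\]
\end{thm}

So $\Phi$ is universal among the functors on $\Cor_{k}$ that invert $W$, and the localization does not depend on $k$. Its morphism sets fit into exact sequences
\[KK_{1}(A,B)\to K^{1}(A)\curvearrowright\Cor_{k}[W^{-1}](D,D')\to KK_{0}(A,B)\to K^{0}(A),\]
where the outer maps are products with $[D']$ and the last term has base point $[D]$. The term $K^{1}(A)$ shows that the answer one might first expect, the ordinary slice of $KK$ over $\C$, is wrong. We exhibit two smooth correspondences between the same spectral triples that have equal bounded transforms and are distinguished by $\Phi$.

We also obtain a converse to Mesland's theorem which does not mention localization, and in which both operators are prescribed.

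\begin{thm}[\ref{base}]
Let $(A,H,D)$ and $(B,H',D')$ be $C^{k}$-spectral triples and let $x\in KK_{0}(A,B)$. Then $x\otimes_{B}[D']=[D]$ if and only if there are a smooth algebra $C$, a smooth $(C,\C)$-cycle $(H'',T)$, and $C^{k}$-cycles with connection $(E,S,\nabla)$ for $(A,C)$ and $(E',S',\nabla')$ for $(B,C)$, such that $[S']$ is invertible, $[S]=x\otimes_{B}[S']$, and
\[D\cong S\otimes1+1\otimes_{\nabla}T,\qquad D'\cong S'\otimes1+1\otimes_{\nabla'}T.\]
\end{thm}

Our main tool is the deformation algebra of the asymptotic morphism $f\otimes a\mapsto f(tS)a$, in the sense of Connes and Higson \cite{CH}. We show that $(tS)_{t}$ is an unbounded cycle over a suitable version of this algebra, that it is invertible in $KK$, and that $S$ is obtained from it \emph{exactly} by pushing forward along a homomorphism. This replaces a spectral triple by a $C^{*}$-algebra with a character. A spectral cutoff makes that algebra residually finite-dimensional, which allows us to return from it to Mesland's category.

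The algebras of our spectral triples are graded, separable, unital and faithfully represented. Triples of other degrees are included by tensoring the algebra with a Clifford algebra. We do not treat nonunital triples, and our constructions do not preserve finite summability.

The paper is organized as follows. Section 1 collects what we use from \cite{Mes} and from abstract homotopy theory, with two lemmas on connections. Section 2 constructs the deformation algebras and section 3 the functor $\Phi$. The main theorem is proved in section 4, and its consequences are drawn in section 5.

\section{Cycles and correspondences}

All coefficient algebras are separable, $C^{*}$-modules are countably generated, and commutators are graded. As with the Kasparov product, \emph{morphisms in every category are composed from left to right}, and written by juxtaposition. The symbol $\circ$ denotes the usual composition of maps and functors. We write $\sigma_{1},\sigma_{2},\sigma_{3}$ for the Pauli matrices and grade $\C^{2}$ by $\sigma_{3}$.

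An algebra is \emph{contractible} if it is zero in $KK$. We use three standard facts \cite{Bl}. A semisplit surjection with contractible kernel is a $KK$-equivalence, as is the inclusion of the kernel when the quotient is contractible. The inclusion of a full hereditary subalgebra is a $KK$-equivalence. The Cuntz algebra $\Ot$ is contractible.

\subsection{Sobolev algebras}
Let $S$ be an odd selfadjoint regular operator in a graded $C^{*}$-module $E$. The algebra $\Sob_{n}(S)$ consists of the adjointable operators $a$ such that $a$ and $a^{*}$ preserve $\Dom S$ and the operators
\[(S+i)^{j}[S,a](S+i)^{-j},\qquad (S+i)^{j}[S,a^{*}](S+i)^{-j},\qquad 0\leq j<n,\]
are everywhere defined and adjointable. Its norm $\|a\|_{n}$ is the maximum of their norms and $\|a\|$. Matrix norms are defined using $E^{m}$. By \cite[Corollary 4.1.6]{Mes} and its proof, this is Mesland's Sobolev algebra up to completely bounded isomorphism.

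\begin{lemma}\label{sob}
Let the coefficient algebras be trivially graded and $a\in\Sob_{n}(S)$.
\begin{enumerate}
\item For $j<n$, the function $t\mapsto(tS+i)^{j}[S,a](tS+i)^{-j}$ is norm continuous on $(0,1]$ and bounded by $2^{j}\|a\|_{n}$.
\item Let $T$ be an odd selfadjoint regular operator in a second module, and let $S\times T=S\otimes1+\gamma_{E}\otimes T$ be the external product \cite{BJ}, where $\gamma_{E}$ is the grading. Then $a\mapsto a\otimes1$ is completely bounded from $\Sob_{n}(S)$ to $\Sob_{n}(S\times T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $b=[S,a]$ and $b_{l}=S^{l}b(S+i)^{-l}$, so that $\|b_{l}\|\leq\|a\|_{n}$ for $l<n$. The operator in (1) is
\[\sum_{l=0}^{j}\binom{j}{l}i^{j-l}\,b_{l}\,(tS+ti)^{l}(tS+i)^{-j}.\]
The function of $S$ in each term is bounded by $1$ and norm continuous in $t$.

For (2) we may take $a$ homogeneous. The operator $T'=\gamma_{E}\otimes T$ graded commutes with $S$, $a$ and $b$. So $[S\times T,a]=b$, and $(S\times T)^{j}b$ is a linear combination of the operators $b_{l}(S+i)^{l}T'^{\,j-l}$. Since $(S\times T)^{2}=S^{2}+T'^{2}$, each $(S+i)^{l}T'^{\,j-l}(S\times T+i)^{-j}$ is adjointable, with a bound depending only on $j$. The same bounds hold for matrices.
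\end{proof}

Fix $1\leq k\leq\infty$. The index $n$ will run over the integers $1\leq n\leq k$. A \emph{$C^{k}$-algebra} is a unital algebra $A$ with a faithful spectral triple $\theta_{A}=(H,D)$ for which each $\mathcal{A}_{n}=A\cap\Sob_{n}(D)$ is dense in $A$. The word \emph{smooth} means $C^{\infty}$.

One example will recur. Let $(e_{m})_{m\geq0}$ be the basis of $\ell^{2}$, put $\Lambda e_{m}=\log(1+m)e_{m}$, and let $\Ot$ be generated by the isometries $s_{r}e_{m}=e_{2m+r}$, $r=0,1$. These isometries move the eigenvalues of $\Lambda$ by at most $\log 2$. Therefore
\[N=(\ell^{2}\otimes\C^{2},\Lambda\otimes\sigma_{1})\]
is a smooth spectral triple for $\Ot$. The Sobolev norms of the $s_{r}$, and of each matrix unit $e_{mm'}$, stay bounded when $\Lambda$ is replaced by $\lambda+\Lambda$, $\lambda\geq0$.

For a $C^{k}$-algebra $A$, lemma \ref{sob}(2), applied to both factors, shows that $\theta_{A}\times N$ makes $Z_{A}=A\otimes\Ot$ a contractible $C^{k}$-algebra. It also shows that $n_{A}:a\mapsto a\otimes1$ is completely bounded on Sobolev algebras. Let $c_{A}$ be the restriction of $\theta_{A}\times N$ to $A$. It contains $\theta_{A}$ as a direct summand, because $\Lambda e_{0}=0$.

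\subsection{Mesland's category}
Let $A$ and $B$ be $C^{k}$-algebras. We recall from \cite[sections 4.3, 4.6, 5.3]{Mes} that a \emph{$C^{k}$-cycle with connection} $(E,S,\nabla)$ consists of the following data.
\begin{itemize}
\item A graded $C^{*}$-$B$-module $E$ with a homogeneous frame whose Gram matrix is bounded over each $\mathcal{B}_{n}$. The frame defines operator $\mathcal{B}_{n}$-modules $E^{n}\subset E$.
\item An odd operator $S$, selfadjoint and regular with compact resolvent in each $E^{n}$, and a unital action of $A$ that maps $\mathcal{A}_{n}$ completely boundedly to the $n$-th Sobolev algebra of $S$ in $E^{n}$.
\item An even Hermitian completely bounded universal connection $\nabla$ such that $\ad(S)^{n}(\nabla)(S\pm i)^{1-n}$ and $(S\pm i)^{1-n}\ad(S)^{n}(\nabla)$ are completely bounded.
\end{itemize}
We write $\Psi(A,B)$ for the set of isomorphism classes of such cycles, and $[f]\in KK(A,B)$ for the bounded transform of $f$.

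\begin{theorem}[{\cite[Theorems 6.2.7, 6.3.4 and 6.4.2]{Mes}}]\label{mesland}
The sets $\Psi(A,B)$ form a category $\Psi$ with composition
\[(E,S,\nabla)(F,T,\nabla')=(E\tildeotimes_{B}F,\ S\otimes1+1\otimes_{\nabla}T,\ 1\otimes_{\nabla}\nabla'),\]
and $[fg]=[f][g]$.
\end{theorem}

A finite projective module with a smooth completely bounded left action is a morphism, with $S=0$ and the Grassmann connection. In particular, so is a unital homomorphism that is completely bounded on Sobolev algebras.

Connections correspond to completely bounded splittings of the multiplication map of the module \cite[Proposition 5.1.4]{Mes}. Taking direct sums of modules, operators and splittings, we obtain morphisms $(f,g):A\to B\oplus B'$ and $f\times g:A\oplus A'\to B\oplus B'$. The composition formula gives
\begin{equation}\label{sums}
h(f,g)=(hf,hg),\qquad (h,h')(f\times g)=(hf,h'g).
\end{equation}

Let $\Sl$ be the slice category $\Psi/\C$. Its objects are the pairs $X=(A,\theta_{X})$ with $\theta_{X}\in\Psi(A,\C)$. A morphism $X\to Y$ is an $f$ with $f\theta_{Y}=\theta_{X}$, which is condition \eqref{factor}. Thus $\Cor_{k}$ is the full subcategory of $\Sl$ on the objects $(A,\theta_{A})$. In each of these categories, $W$ is the class of morphisms that are invertible in $KK$.

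\subsection{Existence and uniqueness of connections}
We need cycles over algebras with no smooth structure.

\begin{definition}
Let $A$ be a $C^{k}$-algebra and $Q$ a trivially graded $C^{*}$-algebra, possibly nonunital. A \emph{cycle from $A$ to $Q$} is a pair $c=(E,S)$. Here $E$ is a graded $C^{*}$-$Q$-module with a unital action of $A$, the operator $S$ is odd, selfadjoint and regular with compact resolvent, and each $\mathcal{A}_{n}$ is mapped completely boundedly to $\Sob_{n}(S)$. For a homomorphism $\phi:Q\to Q'$ we put $\phi_{*}c=(E\tildeotimes_{\phi}Q',S\otimes1)$.
\end{definition}

Suppose that $Q$ is residually finite-dimensional (RFD), and let $Q^{+}$ be $Q$ with a new unit adjoined. A \emph{system} for $Q$ is a countable family $\rho=(\rho_{m},\lambda_{m})$ in which the $\rho_{m}$ are unital finite-dimensional representations that separate the points of $Q^{+}$, the $\lambda_{m}$ are nonnegative, and only finitely many $\lambda_{m}$ lie below any bound. The faithful spectral triple $\bigoplus_{m}(\rho_{m}\otimes1,\lambda_{m}\otimes\sigma_{1})$ has an operator that commutes with $Q^{+}$. It makes $Q^{+}$ a smooth algebra, all of whose Sobolev algebras are $Q^{+}$ with its $C^{*}$-norms. We always give $Q^{+}$ this structure.

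\begin{lemma}\label{exist}
If $Q$ is RFD, every cycle $(E,S)$ from $A$ to $Q$ admits a connection that makes it an element of $\Psi(A,Q^{+})$.
\end{lemma}
\begin{proof}
Here $E^{n}=E$, so only the connection has to be found. Take a homogeneous frame $(y_{l})$ for $E$. Take an even real continuous function $\psi$, supported in $[-1,1]$, with $\sum_{j\in\Z}\psi(r-j)^{2}=1$. Put $\psi_{j}=\psi(S-j)$ and
\[s:E\to E\tildeotimes Q^{+},\qquad s(e)=\sum_{j,l}\psi_{j}y_{l}\otimes\langle\psi_{j}y_{l},e\rangle,\]
where $\tildeotimes$ is the Haagerup tensor product. This is the splitting defined by the homogeneous frame consisting of the $\psi_{0}y_{l}$ and the $2^{-1/2}(\psi_{j}\pm\psi_{-j})y_{l}$, $j>0$. So its connection $\nabla$ is even and Hermitian. Up to sign, $\nabla$ differs from $s$ by the map $e\mapsto e\otimes1$, which commutes with $S$.

Let $f_{j},g_{j}$ be continuous functions supported in $[j-1,j+1]$ and bounded by $C$. Then $\sum_{j}|f_{j}|^{2}$ and $\sum_{j}|g_{j}|^{2}$ are at most $2C^{2}$. Hence the map
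\[e\mapsto\sum_{j,l}f_{j}(S)y_{l}\otimes\langle y_{l},g_{j}(S)e\rangle\]
has cb-norm at most $2C^{2}$. For $p\in\Z$, the map $(S\pm i)^{p}[S,s](S\pm i)^{-p}$ is a difference of two maps of this form. To see this, replace $[S,\cdot]$ by $[S-j,\cdot]$ in the $j$-th term, and multiply the two tensor factors by $(j\pm i)^{-p}$ and $(j\pm i)^{p}$. Since $\ad(S)^{n}(s)$ is a linear combination of the $S^{p}[S,s]S^{q}$ with $p+q=n-1$, the required bounds follow.
\end{proof}

Let $c$ be a cycle from $A$ to an RFD algebra $Q$, and let $f\in\Psi(A',A)$. Theorem \ref{mesland} now gives a cycle $fc$ from $A'$ to $Q$, and its formula does not involve the connection chosen on $c$. For homomorphisms $\phi$ between RFD algebras we have
\begin{equation}\label{rules}
g(fc)=(gf)c,\qquad f(\phi_{*}c)=\phi_{*}(fc),\qquad [fc]=[f][c].
\end{equation}
The last identity holds in $KK(A',Q)$ because this group injects into $KK(A',Q^{+})$.

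The next lemma adapts the usual proof that stable functors ignore inner automorphisms.

\begin{lemma}\label{unique}
Let $f_{r}=(E,S,\nabla_{r})$, $r=1,2$, be morphisms $X\to Y$ in $\Sl$. Suppose that $1\otimes_{\nabla_{1}}T=1\otimes_{\nabla_{2}}T$, where $T$ is the operator of $\theta_{Y}$. Then $f_{1}=f_{2}$ in $\Sl[W^{-1}]$.
\end{lemma}
\begin{proof}
Give $M_{2}(A)$ the triple $\theta_{A}\oplus\theta_{A}$ and put $X'=(M_{2}(A),\theta_{X}\oplus\theta_{X})$. By hypothesis, $g=(E\oplus E,S\oplus S,\nabla_{1}\oplus\nabla_{2})$ is a morphism $X'\to Y$. The modules $e_{rr}M_{2}(A)$, with their Grassmann connections, are morphisms $i_{r}:X\to X'$. The column module $A^{2}$ is a morphism $m:X'\to X$ in $W$. Composition with $i_{r}$ is compression by $e_{rr}$, so $i_{r}m=1$ and $i_{r}g=f_{r}$. In the localization, $f_{1}=m^{-1}g=f_{2}$.
\end{proof}

\subsection{The homotopy slice}
Trivially graded separable $C^{*}$-algebras form a category of fibrant objects, with the $KK$-equivalences as weak equivalences and the Schochet fibrations as fibrations. Its homotopy category is $KK$ \cite[Theorem 2.29]{Uuye}. Its $\infty$-categorical localization $\KK$ is stable \cite[section 3.1]{LN}, and the homotopy groups of its mapping spaces are the groups $KK_{*}$. We use the following general results, in which $L$ denotes $\infty$-categorical localization.

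\begin{theorem}\label{abstract}
Let $\mathcal{E}$ be a category of fibrant objects.
\begin{enumerate}
\item \textnormal{\cite[Theorem 1]{Br}} Every morphism of $\ho(L\mathcal{E})$ has the form $v^{-1}u$, with $u,v$ in $\mathcal{E}$ and $v$ a weak equivalence.
\item \textnormal{\cite[Corollary 7.6.13]{Cis}} For each object $e$, the functor $L(\mathcal{E}_{/e})\to(L\mathcal{E})_{/e}$ is an equivalence.
\item \textnormal{\cite[Theorem 7.6.15]{Cis}} Let $\mathcal{D}\subset\mathcal{E}$ be a full subcategory that contains the final object and a path object for each of its objects, and is closed under pullbacks along fibrations. If every object of $\mathcal{E}$ receives a weak equivalence from an object of $\mathcal{D}$, then $L\mathcal{D}\to L\mathcal{E}$ is an equivalence.
\end{enumerate}
\end{theorem}

Let $\Aug$ be the category of trivially graded algebras $Q$ with a homomorphism $\chi:Q\to\C$, which we call the \emph{augmentation} and which may be zero. Morphisms are the homomorphisms that preserve augmentations. By (2),
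\[\Ho:=\Aug[W^{-1}]=\ho(\KK_{/\C}).\]

Two morphisms into $Q$ that are homotopic through morphisms of $\Aug$ are equal in $\Ho$. Indeed, the homotopy takes values in the algebra of paths in $Q$ along which $\chi$ is constant. The inclusion of the constant paths into this algebra is a homotopy equivalence, and both endpoint evaluations are inverse to it in $\Ho$.

\section{Deformation algebras}

In this section we factor an arbitrary cycle as an invertible cycle followed by a homomorphism.

\subsection{The algebra $\hat{A}$}
For a graded algebra $A$, let $A^{0}$ be $A$ with the trivial grading, and put
\[\hat{A}=(C_{0}(\R)\otimes A^{0})\rtimes\Z/2.\]
The group acts by reflection on $\R$ and by the grading automorphism on $A^{0}$. The algebra $\hat{A}$ is trivially graded. Let $\gamma$ be the implementing unitary, $y$ the coordinate on $\R$, and $x=iy\gamma$. Then $x$ is selfadjoint, and
\begin{equation}\label{relations}
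\gamma x=-x\gamma,\qquad \gamma a=(-1)^{\partial a}a\gamma,\qquad xa=(-1)^{\partial a}ax.
\end{equation}
The algebra $\hat{A}$ is universal for these relations. It is the closed span of the elements $f(x)a\gamma^{\epsilon}$, with $f\in C_{0}(\R)$ and $\epsilon\in\{0,1\}$.

Let $b_{A}$ be the unbounded $(A,\hat{A})$-cycle with module $\hat{A}$, graded by left multiplication by $\gamma$, and with operator $x$. The algebra $\hat{\C}$ is Cuntz's $q\C$ \cite{Cu}. Closely related ways of removing gradings appear in \cite{Haag,Mey}.

\begin{proposition}\label{bott}
The class $[b_{A}]\in KK(A,\hat{A})$ is invertible.
\end{proposition}
\begin{proof}
Let $\Z/2=\{1,g\}$ act on the Clifford algebra $\C_{1}$ by changing the sign of its odd generator $e$. Consider the cycle $(C_{0}(\R)\otimes\C^{2},y\otimes\sigma_{2})$, on which $e$ acts by $\sigma_{1}$ and $g$ by the reflection tensored with $\sigma_{3}$. By equivariant Bott periodicity \cite[section 5]{Kas}, it is invertible in $KK^{\Z/2}(\C_{1},C_{0}(\R))$.

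Tensor with $A^{0}$ and apply descent \cite[Theorem 3.11]{Kas2}. The result is an invertible cycle $(\hat{A}\otimes\C^{2},y\otimes\sigma_{2})$ from $T=(\C_{1}\otimes A^{0})\rtimes\Z/2$ to $\hat{A}$, on which $g$ acts by $\gamma\otimes\sigma_{3}$.

The even projection $p=(1+g)/2$ is full, since $epe=1-p$. Writing $a=a_{0}+a_{1}$ for the decomposition into even and odd parts, the map $a\mapsto(a_{0}+a_{1}e)p$ is a graded isomorphism of $A$ onto $pTp$. So the compression of the cycle by $p$ is invertible in $KK(A,\hat{A})$. Its module consists of the pairs $(\xi_{+},\xi_{-})$ with $\gamma\xi_{\pm}=\pm\xi_{\pm}$. Identify it with $\hat{A}$ by adding the coordinates. Then $\sigma_{3}$ becomes $\gamma$, the operator $y\otimes\sigma_{2}$ becomes $iy\gamma=x$, and $a_{0}+a_{1}e$ becomes $a$. The compression is therefore $b_{A}$.
\end{proof}

The homomorphism $\omega:\hat{\C}\to\C$, $f(x)\gamma^{\epsilon}\mapsto f(0)$, satisfies $\omega_{*}b_{\C}=(\C,0)$, so it is a $KK$-equivalence. For trivially graded $Q$ we obtain a natural $KK$-equivalence $\omega_{Q}=\omega\otimes\id$ from $\hat{Q}=\hat{\C}\otimes Q$ to $Q$. If $Q\in\Aug$, we augment $\hat{Q}$ by $\chi\circ\omega_{Q}$.

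\subsection{The deformation of a cycle}
Fix an even function $\kappa\in C_{c}(\R)$ with $0\leq\kappa\leq\kappa(0)=1$, and an even real Schwartz function $h$ with $\|h\|_{2}=1$. Let $c=(E,S)$ be a cycle from $A$ to $Q$. For $0<t\leq1$ put
\[k_{t}=(1-t)\kappa(t^{2}S)\in\K(E),\qquad (V_{t}\xi)(s)=t^{1/4}h(t^{1/2}s)\,e^{istS}\xi.\]
Then $V_{t}:E\to L^{2}(\R)\otimes E$ is an adjointable isometry. Let $J$ be the reflection on $L^{2}(\R)$. By \eqref{relations}, the formulas
\[\Pi(x)=-i\partial_{s}\otimes1,\qquad\Pi(a)=J^{\partial a}\otimes a,\qquad\Pi(\gamma)=J\otimes\gamma_{E}\]
define a representation of $\hat{A}$ on $L^{2}(\R)\otimes E$. Define completely positive contractions
\[\alpha_{t}:\hat{A}\to\K(E),\qquad\alpha_{t}(z)=k_{t}V_{t}^{*}\Pi(z)V_{t}k_{t}.\]
Since $k_{t}$ is compact and norm continuous, and $V_{t}$ is strongly continuous, $\alpha_{t}(z)$ is norm continuous in $t$. We write $g(t)\approx g'(t)$ if $\|g(t)-g'(t)\|\to0$ as $t\to0$.

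\begin{lemma}\label{asym}
For $z,z'\in\hat{A}$, $a\in A$ and $f\in C_{0}(\R)$ we have
\begin{align*}
\alpha_{t}(zz')&\approx\alpha_{t}(z)\alpha_{t}(z'),&\alpha_{t}(f(x)a\gamma^{\epsilon})&\approx f(tS)a\gamma_{E}^{\epsilon},\\
\alpha_{t}(az)&\approx a\alpha_{t}(z),&\alpha_{t}(\gamma z)&\approx\gamma_{E}\alpha_{t}(z).
\end{align*}
\end{lemma}
\begin{proof}
We have $\Pi(\gamma)V_{t}=V_{t}\gamma_{E}$. On $\Dom S$, the difference $\Pi(x)V_{t}-V_{t}tS$ has norm at most $t^{1/2}\|h'\|_{2}$. So $\Pi(f(x))V_{t}\approx V_{t}f(tS)$ for $f(r)=(r\pm i)^{-1}$, and hence for all $f$. For homogeneous $a\in\mathcal{A}_{1}$, Duhamel's formula gives
\[\|e^{irS}a-ae^{(-1)^{\partial a}irS}\|\leq|r|\,\|[S,a]\|.\]
Hence $\|\Pi(a)V_{t}-V_{t}a\|\leq t^{1/2}\|sh(s)\|_{2}\|[S,a]\|$. By density, $\Pi(a)V_{t}\approx V_{t}a$ for all $a\in A$.

Put $\tau_{t}(z)=V_{t}^{*}\Pi(z)V_{t}$. The last three assertions now hold for $\tau_{t}$. Moreover $\Pi(z)V_{t}\approx V_{t}\tau_{t}(z)$ for $z=f(x)a\gamma^{\epsilon}$, and so for all $z$. This gives the first assertion for $\tau_{t}$. Finally $k_{t}f(tS)\approx f(tS)$, so $k_{t}\tau_{t}(z)\approx\tau_{t}(z)$ for all $z$. Taking adjoints, we get $\alpha_{t}(z)\approx\tau_{t}(z)$.
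\end{proof}

Let $L=\K(E\oplus Q)$ be the linking algebra, with the trivial grading, and let $e$ be the projection onto $E$. Put $l_{t}=k_{t}\oplus1$ and $L_{t}=\overline{l_{t}Ll_{t}}$. Inside $\hat{A}\oplus C_{b}((0,1],L)$ define
\begin{align*}
P_{c}&=\{(z,g):g(t)\in L_{t}\text{ for all }t,\ g(t)\approx\alpha_{t}(z)\},\\
M_{c}&=\{(z,g):g(t)\in\overline{eLl_{t}}\text{ for all }t,\ g(t)\approx\alpha_{t}(z)\}.
\end{align*}
By lemma \ref{asym}, $P_{c}$ is a $C^{*}$-algebra and $M_{c}$ is a $C^{*}$-$P_{c}$-module, with inner product $m^{*}m'$. We let $a\in A$ act on $M_{c}$ by left multiplication by $(a,a)$, and we grade $M_{c}$ by $(\gamma,\gamma_{E})$. Since $k_{1}=0$, we have $L_{1}=Q$. So there are homomorphisms
\[q_{c}:P_{c}\to\hat{A},\quad(z,g)\mapsto z,\qquad\qquad\ev_{c}:P_{c}\to Q,\quad(z,g)\mapsto g(1).\]

\begin{proposition}\label{deform}
Let $c$ be a cycle from $A$ to $Q$.
\begin{enumerate}
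\item The map $q_{c}$ is a semisplit surjection with contractible kernel.
\item The family $\tilde{S}=(x,tS)$ defines a cycle $\eta_{c}=(M_{c},\tilde{S})$ from $A$ to $P_{c}$. Its class is invertible, and $(\ev_{c})_{*}\eta_{c}\cong c$.
\item A homomorphism $\phi:Q\to Q'$ induces, functorially, a $KK$-equivalence $P_{\phi}:P_{c}\to P_{\phi_{*}c}$ such that $\ev_{\phi_{*}c}\circ P_{\phi}=\phi\circ\ev_{c}$ and $(P_{\phi})_{*}\eta_{c}\cong\eta_{\phi_{*}c}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The map $z\mapsto(z,\alpha(z))$ is a completely positive contractive section. The kernel of $q_{c}$ is a hereditary subalgebra of the cone $C_{0}((0,1],L)$. It contains the full corner $C_{0}((0,1],Q)$, so it is full, and hence contractible. In particular, $P_{c}$ is separable.

(2) The algebra $\K(M_{c})=\overline{M_{c}M_{c}^{*}}$ is contained in
\[P^{0}=\{(z,g)\in\hat{A}\oplus C_{b}((0,1],\K(E)):g(t)\approx\alpha_{t}(z)\}.\]
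The module $M_{c}$ contains $C_{0}((0,1],E)$, where $E=eL(1-e)$, and all pairs $(z,\alpha(z))$. So $\K(M_{c})$ contains the ideal $C_{0}((0,1],\K(E))$ of $P^{0}$ and maps onto the quotient $\hat{A}$. Thus $\K(M_{c})=P^{0}$.

The homomorphism $f\mapsto(f(x),f(tS))$ takes $C_{0}(\R)$ into $P^{0}$. It acts nondegenerately on the ideal and on the quotient, and therefore on $P^{0}$. So it is the functional calculus of a selfadjoint regular operator $\tilde{S}$, which is odd and has compact resolvent.

For $a\in\mathcal{A}_{n}$ and $j<n$ we claim that
\[(\tilde{S}+i)^{j}[\tilde{S},a](\tilde{S}+i)^{-j}=\bigl(0,\ t\,(tS+i)^{j}[S,a](tS+i)^{-j}\bigr).\]
By lemma \ref{sob}(1), the right hand side is an adjointable operator $B_{j}$ on $M_{c}$ of norm at most $2^{j}\|a\|_{n}$. Put $G=(\tilde{S}+i)^{-1}$ and take $a$ homogeneous. The claim, including its assertions about domains, amounts to the identities of bounded operators
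\[aG=G\bigl((-1)^{\partial a}a\tilde{S}G+iaG+B_{0}G\bigr),\qquad B_{0}G^{j}=G^{j}B_{j}.\]
These hold in $\hat{A}$ and at every $t$, so they hold on $M_{c}$. The same estimate applies to matrices over $\mathcal{A}_{n}$. Hence $\eta_{c}$ is a cycle.

Evaluation at $1$ maps $M_{c}$ onto $E$ and identifies $(\ev_{c})_{*}\eta_{c}$ with $c$. In the same way $(q_{c})_{*}\eta_{c}\cong b_{A}$. By (1) and proposition \ref{bott}, $[\eta_{c}]$ is invertible.

(3) Write $c'=\phi_{*}c$. The map $\phi$ induces a homomorphism of linking algebras that carries $k_{t}$, $\alpha_{t}$ and $L_{t}$ for $c$ to, or into, those for $c'$. Applying it pointwise gives $P_{\phi}$ and a compatible map $\mu:M_{c}\to M_{c'}$. Since $q_{c'}\circ P_{\phi}=q_{c}$, the map $P_{\phi}$ is a $KK$-equivalence.

The map $m\otimes p\mapsto\mu(m)p$ is an isometry $M_{c}\tildeotimes_{P_{\phi}}P_{c'}\to M_{c'}$ that respects the grading, the action of $A$ and the functional calculus. For $f\in C_{0}(\R)$ we have $f(\tilde{S}')\in\overline{\mu(M_{c})\mu(M_{c})^{*}}$. So the range of the isometry contains $f(\tilde{S}')M_{c'}$ for all $f$, and the isometry is surjective.
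\end{proof}

\subsection{Residual finite-dimensionality}
The cutoff $k_{t}$ was introduced for the sake of the next result. For a cycle $c$ from $A$ to $Q$, let $\tilde{c}=c\oplus c_{A}$, a cycle from $A$ to $Q\oplus\C$.

\begin{proposition}\label{rfd}
If $Q$ is RFD, then so is $P_{\tilde{c}}$.
\end{proposition}
\begin{proof}
Write $\tilde{c}=(E,S)$, and let $\rho$ be a finite-dimensional representation of $Q\oplus\C$. The operator $S\otimes_{\rho}1$ has compact resolvent and $\kappa$ has compact support. So $l_{t}$ has finite rank in the representation of $L$ induced by $\rho$, and the image of $L_{t}$ is finite-dimensional. These representations separate the points of $L_{t}$. Hence an element $(z,g)$ that vanishes in all finite-dimensional representations has $g=0$, and then $\alpha_{t}(z)\approx0$. We show that this forces $z=0$.

Let $\theta_{A}=(H,D)$. For $r>0$, define a representation $\Pi_{r}$ of $\hat{A}$ on $H\otimes\C^{2}$ by
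\[x\mapsto r\gamma_{H}\otimes\sigma_{1},\qquad a\mapsto a\otimes1,\qquad\gamma\mapsto\gamma_{H}\otimes\sigma_{3}.\]
Then $y\mapsto-r\otimes\sigma_{2}$, so $\Pi_{r}$ is induced from the representation of $C_{0}(\R)\otimes A^{0}$ on $H$ given by evaluation at $r$. As $A$ acts faithfully on $H$, the $\Pi_{r}$ separate the points of $\hat{A}$.

Choose integers $m(t)$ with $r_{t}:=t\log(1+m(t))\to r$ as $t\to0$. The cycle $c_{A}$ has the summand $H\otimes e_{m(t)}\otimes\C^{2}$, on which $tS$ is $tD\otimes1+r_{t}\gamma_{H}\otimes\sigma_{1}$. These operators converge to $\Pi_{r}(x)$ in the strong resolvent sense. By lemma \ref{asym},
\[\|\Pi_{r}(z)\|\leq\liminf_{t\to0}\|\alpha_{t}(z)\|\]
for $z$ in the span of the $f(x)a\gamma^{\epsilon}$, and hence for all $z$. This proves the claim.
\end{proof}

Reductions to RFD algebras were used by Dadarlat \cite{Dad} in connection with the universal coefficient theorem. We need the following one. Let $\Res\subset\Aug$ be the full subcategory of RFD algebras.

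\begin{corollary}\label{resolve}
The functor $\Res[W^{-1}]\to\Ho$ is an equivalence.
\end{corollary}
\begin{proof}
Let $B$ be a trivially graded algebra. The construction of \cite{BJ}, applied to the degenerate Fredholm module of a faithful representation, makes $A=B^{+}$ a $C^{1}$-algebra. By proposition \ref{rfd}, with $k=1$ and $Q=0$, the algebra $P_{c_{A}}$ is RFD. Let $R\subset P_{c_{A}}$ be the preimage of the ideal $\hat{B}\subset\hat{A}$. Then $R$ is RFD, and $R\to\hat{B}\to B$ is a $KK$-equivalence by proposition \ref{deform}(1).

RFD algebras are closed under pullbacks and under tensoring with $C[0,1]$. By theorem \ref{abstract}(3), their localization is $\KK$. Now apply theorem \ref{abstract}(2).
\end{proof}

From now on we regard $\Res[W^{-1}]$ as a full subcategory of $\Ho$.

\section{The refined bounded transform}

The factorization in proposition \ref{deform} turns a cycle into a fraction of homomorphisms. We show that these fractions define a functor on $\Sl$.

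\subsection{Cycles as fractions}
Let $X=(A,\theta)$ be an object of $\Sl$, and fix a representative of $\theta$. For $(Q,\chi)\in\Aug$, let $\Gamma(X,Q)$ be the set of isomorphism classes of cycles $c$ from $A$ to $Q$ with $\chi_{*}c\cong\theta$. For such a cycle we augment $P_{c}$ by $\chi\circ\ev_{c}$, so that $\eta_{c}\in\Gamma(X,P_{c})$. In particular $\theta\in\Gamma(X,\C)$, and we put $P_{X}=P_{\theta}$.

The map $P_{\chi}$ and a unitary equivalence $\chi_{*}c\cong\theta$ give a morphism $\pi_{c}:P_{c}\to P_{X}$ of $\Aug$ that lies in $W$.

\begin{lemma}\label{fraction}
The morphism $\cl{c}=\pi_{c}^{-1}\ev_{c}\in\Ho(P_{X},Q)$ depends only on $c\in\Gamma(X,Q)$. For a morphism $\phi$ of $\Aug$ we have $\cl{\phi_{*}c}=\cl{c}\phi$. In $KK$ we have $[\eta_{\theta}]\cl{c}=[c]$. If $[c]$ is invertible, so is $\cl{c}$.
\end{lemma}
\begin{proof}
Two unitary equivalences $\chi_{*}c\cong\theta$ differ by an even unitary $u$ that commutes with $A$ and with the operator of $\theta$. By Borel functional calculus, $u=e^{ib}$ for a bounded selfadjoint $b$ with the same properties. Conjugation by $e^{isb}\oplus1$ fixes $l_{t}$, each $\alpha_{t}(z)$, and $L_{1}$. For $0\leq s\leq1$ it therefore gives a homotopy of augmentation-preserving automorphisms of $P_{X}$. So $\pi_{c}$ is well defined in $\Ho$.

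The two identities follow from proposition \ref{deform}(2) and (3). If $[c]=[\eta_{c}][\ev_{c}]$ is invertible, then $\ev_{c}\in W$.
\end{proof}

Let $Q\in\Res$ and $c\in\Gamma(X,Q)$. Augment $Q\oplus\C$ by $(q,\lambda)\mapsto\chi(q)$, so that $\tilde{c}\in\Gamma(X,Q\oplus\C)$. Put
\[R_{c}=P_{\tilde{c}},\qquad w_{c}=\eta_{\tilde{c}},\qquad R_{X}=R_{\theta},\qquad w_{X}=w_{\theta}.\]
These algebras lie in $\Res$ by proposition \ref{rfd}. Let $u_{c}:R_{c}\to Q$ be the first component of $\ev_{\tilde{c}}$, and let $v_{c}:R_{c}\to R_{X}$ be induced by $\chi\oplus\id_{\C}$. Proposition \ref{deform} gives
\begin{equation}\label{roof}
(u_{c})_{*}w_{c}=c,\qquad(v_{c})_{*}w_{c}=w_{X},\qquad v_{c}\in W.
\end{equation}
In particular $v_{c}^{-1}u_{c}=\cl{w_{X}}^{-1}\cl{c}$.

\subsection{The functor $\Phi$}
If $f:X\to Y$ is a morphism of $\Sl$ and $c\in\Gamma(Y,Q)$ with $Q\in\Res$, then $fc\in\Gamma(X,Q)$ by \eqref{rules}.

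\begin{theorem}\label{Phi}
There is a unique functor $\Phi:\Sl\to\Ho$ with $\Phi(X)=P_{X}$ such that
\begin{equation}\label{char}
\cl{fc}=\Phi(f)\cl{c}\qquad(f:X\to Y,\ Q\in\Res,\ c\in\Gamma(Y,Q)).
\end{equation}
It has the following properties.
\begin{enumerate}
\item The classes $[\eta_{\theta_{X}}]\in KK(A,P_{X})$ form a natural isomorphism from the bounded transform to $\Phi$ followed by $\Ho\to KK$. It carries the augmentation of $P_{X}$ to $[\theta_{X}]$.
\item The functor $\Phi$ inverts $W$.
\item If $\psi:X\to Y$ is a unital homomorphism and $\theta_{X}$ is represented by the pullback of $\theta_{Y}$, then $\Phi(\psi)$ is the homomorphism $(z,g)\mapsto(\hat{\psi}(z),g)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The case $c=w_{Y}$ of \eqref{char} forces $\Phi(f)=\cl{fw_{Y}}\cl{w_{Y}}^{-1}$, and we take this as the definition. For any $c$, equations \eqref{rules} and \eqref{roof} and lemma \ref{fraction} give
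\[\cl{fw_{c}}v_{c}=\cl{fw_{Y}}=\Phi(f)\cl{w_{Y}}=\Phi(f)\cl{w_{c}}v_{c}.\]
Cancelling $v_{c}$ and composing with $u_{c}$ proves \eqref{char}. For $g:Y\to V$ it follows that $\cl{fgw_{V}}=\Phi(f)\Phi(g)\cl{w_{V}}$. Clearly $\Phi(1)=1$, so $\Phi$ is a functor.

In $KK$ we have
\[[\eta_{\theta_{X}}]\Phi(f)\cl{w_{Y}}=[fw_{Y}]=[f][w_{Y}]=[f][\eta_{\theta_{Y}}]\cl{w_{Y}}.\]
Together with $(\ev_{\theta})_{*}\eta_{\theta}\cong\theta$, this proves (1). If $f\in W$, then $\cl{fw_{Y}}$ is invertible, which proves (2).

In (3), the cycle $\psi c$ is $c$ with the action pulled back along $\psi$, and its maps $\alpha_{t}$ are those of $c$ composed with $\hat{\psi}$. So the formula in (3) defines homomorphisms $P_{\psi c}\to P_{c}$ that commute with the maps $\ev$ and $\pi$. Hence the homomorphism $P_{X}\to P_{Y}$ satisfies \eqref{char}.
\end{proof}

\section{Localization}

We first show that $\Cor_{k}$ and $\Sl$ have the same localization. We then construct an inverse to $\Phi$ on $\Sl[W^{-1}]$.

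\subsection{Faithful triples}
Call $(A,\theta)\in\Sl$ \emph{definite} if $\theta$ contains $\theta_{A}$ as a direct summand. Then $\theta$ is faithful, and it defines the same Sobolev algebras as $\theta_{A}$, with equivalent matrix norms. So the identity of $A$ is an isomorphism from $(A,\theta)$ to an object of $\Cor_{k}$. We may thus replace $\Cor_{k}$ by the equivalent full subcategory of definite objects.

A \emph{null datum} on $A$ is a morphism $\nu\in\Psi(A,Z)$ to a contractible $C^{k}$-algebra $Z$. We write $\nu+\nu'$ for the datum $(\nu,\nu')$, and we allow the empty sum. For $X=(A,\theta_{X})$ and $Y=(B,\theta_{Y})$, put
\[X+\nu=(A,\theta_{X}\oplus\nu\theta_{Z}),\qquad Y\oplus Z=(B\oplus Z,\theta_{Y}\oplus\theta_{Z}).\]
Both operations preserve definiteness. The homomorphism $n_{A}:A\to Z_{A}$ is a null datum, and $X+n_{A}$ is definite for every $X$.

The morphism $(1,0):Y\to Y\oplus Z$ lies in $W$. If $f\in\Psi(A,B)$ satisfies $\theta_{X}=f\theta_{Y}\oplus\nu\theta_{Z}$, then $(f,\nu)$ is a morphism $X\to Y\oplus Z$, and we put
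\[\{f,\nu\}=(f,\nu)(1,0)^{-1}:X\to Y.\]
This is defined in $\Sl[W^{-1}]$, and in $\Cor_{k}[W^{-1}]$ when $X$ and $Y$ are definite. It is invertible if $[f]$ is, and it does not depend on the order of the summands of $\nu$. In either category,
\begin{equation}\label{stable}
\{f,\nu\}\{g,\mu\}=\{fg,f\mu+\nu\}.
\end{equation}
To see this, put $h=(g,\mu)\times1_{Z}$. By \eqref{sums} we have $(1,0)h=(g,\mu)(1,0)$ and $(f,\nu)h=(fg,f\mu,\nu)$. The first identity gives $(1,0)^{-1}(g,\mu)=h(1,0)^{-1}$, and the second then gives \eqref{stable}.

\begin{proposition}\label{faithful}
The functor $\Cor_{k}[W^{-1}]\to\Sl[W^{-1}]$ is an equivalence.
\end{proposition}
\begin{proof}
Let $f:X\to Y$ and $g:Y\to V$ be morphisms of $\Sl$, with underlying algebras $A,B,C$. Put $G(X)=X+n_{A}$ and
\[G(f)=\{1,fn_{B}\}^{-1}\{f,n_{A}\}:\ X+n_{A}\longleftarrow X+n_{A}+fn_{B}\longrightarrow Y+n_{B}.\]
This is a morphism of $\Cor_{k}[W^{-1}]$, and it is invertible if $f\in W$.

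Let $p=\{1,fn_{B}+fgn_{C}\}$, an isomorphism from $X+n_{A}+fn_{B}+fgn_{C}$ to $G(X)$. By \eqref{stable},
\[pG(f)=\{f,n_{A}+fgn_{C}\}=\{f,n_{A}\}\{1,gn_{C}\},\]
where the last product passes through $Y+n_{B}+gn_{C}$. Hence
\[pG(f)G(g)=\{f,n_{A}\}\{g,n_{B}\}=\{fg,n_{A}+fn_{B}\}=pG(fg).\]
So $G$ is multiplicative. The morphism $G(1)$ is an invertible idempotent, hence the identity. Thus $G$ is a functor $\Sl[W^{-1}]\to\Cor_{k}[W^{-1}]$.

By \eqref{stable} again, $G(f)\{1,n_{B}\}=\{1,n_{A}\}f$. This holds in $\Sl[W^{-1}]$, and in $\Cor_{k}[W^{-1}]$ if $X$ and $Y$ are definite. So the isomorphisms $\{1,n_{A}\}$ identify both composites of $G$ and the inclusion with the identity.
\end{proof}

\subsection{From augmented algebras to spectral triples}
We adjoin a unit to $Q$ in the standard way that preserves its $KK$-class, namely
\[U(Q)=Q\otimes\K(\ell^{2})+1\otimes\Ot\subset Q^{+}\otimes_{\min}B(\ell^{2}).\]
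This is a split extension of $\Ot$ by $Q\otimes\K$. So the corner embedding $\iota_{Q}:q\mapsto q\otimes e_{00}$ is a $KK$-equivalence. A homomorphism $\phi$ induces the unital homomorphism $U(\phi)=\phi^{+}\otimes\id$.

Let $(Q,\chi)\in\Res$, let $\rho$ be a system for $Q$, and let $\varepsilon:Q^{+}\to\C$ be the character with kernel $Q$. We use two spectral triples for $U(Q)$.
\begin{itemize}
\item The triple $\theta_{\chi}$ has the Hilbert space and operator of $N$. The algebra acts by $\chi^{+}\otimes\id$ on the even copy of $\ell^{2}$ and by $\varepsilon\otimes\id$ on the odd copy.
\item The triple $\theta_{\rho}$ is the direct sum of the representations $\rho_{m}\otimes\id\otimes1_{\C^{2}}$, with the operators $1\otimes(\lambda_{m}+\Lambda)\otimes\sigma_{1}$.
\end{itemize}
Both have compact resolvent, and $\theta_{\rho}$ is faithful. The generators $q\otimes e_{mm'}$ and $1\otimes s_{r}$ lie in all their Sobolev algebras. So $\theta_{\chi}\oplus\theta_{\rho}$ makes $U(Q)$ a smooth algebra. With this structure, $U_{\rho}(Q)=(U(Q),\theta_{\chi})$ is an object of $\Sl$.

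Let $\phi:Q\to Q'$ be a morphism of $\Res$. Then $U(\phi)$ is a morphism $U_{\rho}(Q)\to U_{\rho'}(Q')$ whenever $\rho$ contains the pullback of $\rho'$ as a subfamily, because the pulled back triple is then a summand of the defining one. In particular, the identity of $U(Q)$ is a morphism in $W$ from a larger system to a smaller one. Any finitely many systems are subfamilies of their disjoint union. These identity maps therefore give a transitive family of isomorphisms between the $U_{\rho}(Q)$ in $\Sl[W^{-1}]$, compatible with the maps $U(\phi)$. Choosing one system for each $Q$, we obtain a functor
\[U:\Res[W^{-1}]\to\Sl[W^{-1}].\]

\begin{lemma}\label{PhiU}
The functor $\Phi\circ U$ is isomorphic to the inclusion $\Res[W^{-1}]\subset\Ho$.
\end{lemma}
\begin{proof}
The algebra $\Phi(U_{\rho}(Q))=P_{\theta_{\chi}}$ does not depend on $\rho$, and theorem \ref{Phi}(3) describes $\Phi\circ U$ on morphisms. The linking algebra is $L=\K(H\oplus\C)$ with $H=\ell^{2}\otimes\C^{2}$. Let $\xi\in H$ be the vector $e_{0}$ in the even copy of $\ell^{2}$. It lies in the kernel of the operator, so $k_{t}\xi=(1-t)\xi$.

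Fix a continuous path $(p_{t})_{0\leq t\leq1}$ of rank one projections in $\C\xi\oplus\C$, where $p_{0}$ has range $\C\xi$ and $p_{1}$ has range $\C$. Then $p_{t}\in L_{t}$ for $t>0$. The element $\iota_{Q}(q)$ acts on $H$ as $\chi(q)p_{0}$. So lemma \ref{asym} gives $\alpha_{t}(\hat{\iota}_{Q}(z))\approx\chi(\omega_{Q}(z))p_{0}$ for $z\in\hat{Q}$. Hence
\[\zeta_{Q}:\hat{Q}\to P_{\theta_{\chi}},\qquad z\mapsto\bigl(\hat{\iota}_{Q}(z),\ t\mapsto\chi(\omega_{Q}(z))p_{t}\bigr)\]
is a morphism of $\Aug$, and it is natural in $Q$. It lies in $W$, because $q_{\theta_{\chi}}\circ\zeta_{Q}=\id\otimes\iota_{Q}$. The required isomorphism is $\omega_{Q}^{-1}\zeta_{Q}$.
\end{proof}

The unital extension $\iota_{Q}^{+}:Q^{+}\to U(Q)$ has a range that commutes with the operators of $\theta_{\chi}$ and $\theta_{\rho}$. So it is a morphism of $\Psi$. For $c\in\Gamma(X,Q)$, choose a connection by lemma \ref{exist} and put $j(c)=c\,\iota_{Q}^{+}$.

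\begin{lemma}\label{j}
The cycle $j(c)$ is a morphism $X\to U_{\rho}(Q)$, and it lies in $W$ if $[c]$ is invertible. Its class in $\Sl[W^{-1}]$ does not depend on the connection, and there
\[j(fc)=f\,j(c),\qquad j(\phi_{*}c)=j(c)\,U(\phi).\]
\end{lemma}
\begin{proof}
The triple $\iota_{Q}^{+}\theta_{\chi}$ is a direct sum. One summand is $(\C\xi,0)$, with the action $\chi^{+}$. On the other, $Q$ acts as zero. The module of $c$ satisfies $E=\overline{EQ}$, so tensoring with it kills the second summand. Hence $j(c)\theta_{\chi}=\chi_{*}c=\theta_{X}$, with operator $S\otimes1$ for every choice of connection. Independence of the connection now follows from lemma \ref{unique}. We have $[j(c)]=[c][\iota_{Q}]$. The two identities follow from associativity and from $U(\phi)\circ\iota_{Q}^{+}=\iota_{Q'}^{+}\circ\phi^{+}$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
For $1\leq k\leq\infty$, the functor $\Phi$ lifts the bounded transform and induces equivalences
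\[\Cor_{k}[W^{-1}]\xrightarrow{\ \sim\ }\Sl[W^{-1}]\xrightarrow{\ \sim\ }\ho(\KK_{/\C}).\]
\end{theorem}
\begin{proof}
The lifting statement is theorem \ref{Phi}(1), and the first equivalence is proposition \ref{faithful}. Define $\Phi':\Sl[W^{-1}]\to\Res[W^{-1}]$ by
\[\Phi'(X)=R_{X},\qquad\Phi'(f)=\cl{w_{X}}^{-1}\Phi(f)\cl{w_{Y}}.\]
This functor is isomorphic to $\Phi$. By corollary \ref{resolve}, it suffices to show that it is inverse to $U$. Lemma \ref{PhiU} gives $\Phi'\circ U\cong\id$.

Let $Q\in\Res$ and $c\in\Gamma(X,Q)$. By \eqref{roof} and lemma \ref{j}, we have $j(c)=j(w_{c})U(u_{c})$ and $j(w_{X})=j(w_{c})U(v_{c})$. Therefore
\begin{equation}\label{jformula}
j(c)=j(w_{X})\,U\bigl(\cl{w_{X}}^{-1}\cl{c}\bigr).
\end{equation}
For a morphism $f:X\to Y$ of $\Sl$, take $c=fw_{Y}$ and use \eqref{char}. This gives
\[f\,j(w_{Y})=j(fw_{Y})=j(w_{X})\,U(\Phi'(f)).\]
The morphisms $j(w_{X})$ lie in $W$. So they form a natural isomorphism $\id\cong U\circ\Phi'$.
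\end{proof}

\section{Consequences}

We now express theorem \ref{main} in terms of $KK$-groups and of the operators themselves.

\subsection{The secondary invariant}

\begin{corollary}\label{homs}
Let $(A,H,D)$ and $(B,H',D')$ be $C^{k}$-spectral triples. The bounded transform maps $\Cor_{k}[W^{-1}](D,D')$ onto
\[\{x\in KK_{0}(A,B):x\otimes_{B}[D']=[D]\}.\]
Each fibre is a torsor under $K^{1}(A)/(KK_{1}(A,B)\otimes_{B}[D'])$. A morphism is invertible if and only if its bounded transform is.
\end{corollary}
\begin{proof}
Call the two objects $X$ and $Y$. The mapping space from $P_{X}$ to $P_{Y}$ in the slice is the homotopy fibre of $\KK(P_{X},P_{Y})\to\KK(P_{X},\C)$ over the augmentation. This is a map of infinite loop spaces. By theorem \ref{Phi}(1), it induces the product with $[D']$ on homotopy groups. The long exact sequence gives the first two statements. The last holds because the forgetful functor of a slice reflects isomorphisms.
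\end{proof}

\begin{corollary}
For every $k\geq1$, the functor $\Cor_{\infty}[W^{-1}]\to\Cor_{k}[W^{-1}]$ is an equivalence.
\end{corollary}
\begin{proof}
The constructions of $P_{X}$, $w_{X}$ and $\cl{c}$ do not involve $k$. So the functor commutes with $\Phi$.
\end{proof}

The extra information in $\Phi$ is already visible on actual correspondences.

\begin{proposition}
There are two smooth correspondences with the same source, the same target and the same bounded transform, whose images under $\Phi$ are different.
\end{proposition}
\begin{proof}
Augment $Q=C_{0}(0,1)$ by zero and $Q'=C_{0}(0,1]$ by evaluation at $1$. Let $\phi_{0},\phi_{1}:Q\to Q'$ be the zero map and the inclusion. The $K$-theory of the mapping cone of the augmentation is a functor on $\Ho$. The two cones are $C_{0}(0,1)\oplus C_{0}(1,2)$ and $C_{0}(0,2)$. On $K_{1}$ of the first summand, $\phi_{0}$ induces zero and $\phi_{1}$ an isomorphism. So $\phi_{0}\neq\phi_{1}$ in $\Ho$.

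For suitable systems, the maps $f_{r}=U(\phi_{r})$ are smooth morphisms $X\to Y$ in $\Sl$, with underlying algebras $A=U(Q)$ and $B=U(Q')$. By lemma \ref{PhiU}, $\Phi(f_{0})\neq\Phi(f_{1})$. Put $\nu=n_{A}+f_{0}n_{B}+f_{1}n_{B}$ and
\[g_{r}=(f_{r},n_{A},f_{1-r}n_{B}):X+\nu\longrightarrow(Y+n_{B})\oplus Z_{A}\oplus Z_{B},\qquad r=0,1.\]
The source and target are definite. The target is contractible, so $[g_{0}]=[g_{1}]=0$. By \eqref{stable}, $g_{r}(1,0)^{-1}\{1,n_{B}\}=\{1,\nu\}f_{r}$. Hence $\Phi(g_{0})\neq\Phi(g_{1})$.
\end{proof}

\subsection{Factorization over a common base}
A morphism of a localization is in general a long zigzag. If the triple in the middle need not be faithful, two arrows suffice.

\begin{proposition}\label{cospan}
Every morphism $X\to Y$ of $\Sl[W^{-1}]$ has the form $fw^{-1}$, where $f:X\to V$ and $w:Y\to V$ are morphisms of $\Sl$, $w\in W$, and $V$ is smooth.
\end{proposition}
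\begin{proof}
Let $\xi\in\Ho(P_{X},P_{Y})$ be the image of the morphism under $\Phi$. We will find $R\in\Res$, $c\in\Gamma(X,R)$ and $d\in\Gamma(Y,R)$ with $[d]$ invertible and $\xi=\cl{c}\cl{d}^{-1}$. By \eqref{jformula} and the isomorphism $\id\cong U\circ\Phi'$, we can then take $V=U_{\rho}(R)$, $f=j(c)$ and $w=j(d)$.

The objects of $\Res$ whose augmentation is a fibration form a category of fibrant objects. The mapping cylinder of the augmentation gives a natural weak equivalence from every object of $\Res$ to one of these. Pushing $w_{X}$ and $w_{Y}$ forward along it, we get cycles $c_{-}\in\Gamma(X,Q_{-})$ and $c_{+}\in\Gamma(Y,Q_{+})$ with invertible classes. By theorem \ref{abstract}(1), there are morphisms $\phi_{\pm}:Q\to Q_{\pm}$ in $\Res$ with $\phi_{-}\in W$ and
\[\xi=\cl{c_{-}}\phi_{-}^{-1}\phi_{+}\cl{c_{+}}^{-1}.\]

We reverse this fraction using Bott periodicity. Put $\Sigma=C_{0}(\R)$ and
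\[F=\{(q,h_{-},h_{+})\in Q\oplus C_{0}((-\infty,0],Q_{-})\oplus C_{0}([0,\infty),Q_{+}):h_{\pm}(0)=\phi_{\pm}(q)\}.\]
The maps $\phi_{\pm}$ induce $\pi:\Sigma\otimes Q\to F$. The augmentations induce $\bar{\chi}:F\to\Sigma$, and $\bar{\chi}\circ\pi=\id\otimes\chi$. The inclusion $C_{0}((0,\infty),Q_{+})\subset F$ is a $KK$-equivalence, because the extension is semisplit and its quotient is the mapping cone of $\phi_{-}$.

Define $\beta:\hat{\C}\to M_{2}(\Sigma)\otimes\Sigma$ by $x\mapsto r_{1}\sigma_{1}+r_{2}\sigma_{2}$ and $\gamma\mapsto\sigma_{3}$, where $(r_{1},r_{2})\in\R^{2}$. Then $\beta_{*}b_{\C}$ is the Bott element, so $\beta$ is a $KK$-equivalence. Choose a homotopy $(\tau_{s})_{-1\leq s\leq1}$ of endomorphisms of $\Sigma$ such that $\tau_{0}=\id$, and such that $\tau_{-1}$ and $\tau_{1}$ are isomorphisms onto $C_{0}(-\infty,0)$ and $C_{0}(0,\infty)$. Put $\beta_{s}=(\id\otimes\tau_{s})\circ\beta$. Let $R$ be the algebra of triples
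\[(v,p,z)\in(M_{2}(\Sigma)\otimes F)\oplus C([0,1],M_{2}(\Sigma)\otimes\Sigma)\oplus\hat{\C}\]
with $p(0)=\beta(z)$ and $p(1)=(\id\otimes\bar{\chi})(v)$, augmented by $\omega(z)$. It is RFD. Its projection to the first coordinate is semisplit, and the kernel is the mapping cone of $\beta$. So this projection is a $KK$-equivalence.

The formula
\[g_{s}(z\otimes q)=\bigl((\id\otimes\pi)(\beta_{s}(z)\otimes q),\ t\mapsto\chi(q)\beta_{ts}(z),\ \chi(q)z\bigr)\]
defines a homotopy of morphisms $\hat{Q}\to R$ in $\Aug$. For $s=\pm1$ the first coordinate is supported in a half-line, and the same formula defines morphisms $g_{\pm}:\hat{Q}_{\pm}\to R$ with $g_{\pm1}=\hat{\phi}_{\pm}g_{\pm}$. So $\hat{\phi}_{-}g_{-}=\hat{\phi}_{+}g_{+}$ in $\Ho$. The three $KK$-equivalences just found show that $g_{+}\in W$. By naturality of $\omega$,
\[\phi_{-}^{-1}\phi_{+}=\omega_{Q_{-}}^{-1}\,g_{-}\,g_{+}^{-1}\,\omega_{Q_{+}}.\]

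By lemma \ref{sob}(2), the external products $\hat{c}_{\pm}=c_{\pm}\times b_{\C}$ are cycles with coefficients in $\hat{Q}_{\pm}$, and $(\omega_{Q_{\pm}})_{*}\hat{c}_{\pm}\cong c_{\pm}$. By lemma \ref{fraction}, the cycles $c=(g_{-})_{*}\hat{c}_{-}$ and $d=(g_{+})_{*}\hat{c}_{+}$ have the required properties.
\end{proof}

\begin{theorem}\label{base}
Let $(A,H,D)$ and $(B,H',D')$ be $C^{k}$-spectral triples and let $x\in KK_{0}(A,B)$. The following are equivalent.
\begin{enumerate}
\item $x\otimes_{B}[D']=[D]$.
\item There are a smooth algebra $C$, a smooth $(C,\C)$-cycle $\theta$, and $C^{k}$-cycles with connection $f\in\Psi(A,C)$ and $w\in\Psi(B,C)$, such that $[w]$ is invertible and
\[[f]=x\otimes_{B}[w],\qquad(H,D)\cong f\theta,\qquad(H',D')\cong w\theta.\]
\end{enumerate}
\end{theorem}
\begin{proof}
If (2) holds, theorem \ref{mesland} gives $x[D']=x[w][\theta]=[f][\theta]=[D]$. If (1) holds, corollary \ref{homs} shows that $x$ is the bounded transform of a morphism of $\Cor_{k}[W^{-1}]$. Apply proposition \ref{cospan} to this morphism.
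\end{proof}

Taking $A=B$ and $x=1$, we find that two $C^{k}$-spectral triples for $A$ have the same $K$-homology class if and only if both factor exactly over one smooth cycle, through two cycles with connection that represent the same $KK$-equivalence.

\end{document}
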